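\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{dfe}{Definition}[section]
\newtheorem{lem}[dfe]{Lemma}
\newtheorem{thm}[dfe]{Theorem}
\newtheorem{prop}[dfe]{Proposition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Span}{\operatorname{Span}}

\title{Multivariate $Q$-polynomial structures for the association schemes obtained from isotropic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannai, Kurihara, Zhao and Zhu proved that the nonbinary Johnson schemes and the schemes obtained from attenuated spaces are bivariate $Q$-polynomial. They left open the schemes on the $m$-dimensional isotropic subspaces of a polar space of rank $n>m$. We treat these schemes for all classical polar spaces and all parameters. With $k=\min\{m,n-m\}$, the scheme is always $(k+1)$-variate $Q$-polynomial, and it is bivariate $Q$-polynomial if and only if $k=1$. Every $Q$-polynomial structure, for any monomial order, needs at least $(k-7)/26$ variables. For $m\ge2$, the value $k+1$ is optimal among the structures that order the idempotents by degree. Nevertheless, the spherical functions satisfy two seven-term recurrences, and for $m\le n/2$ the scheme has the structure of an $A_2$-Leonard pair.
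\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

By Leonard's theorem~\cite{Leonard}, the association schemes that are both $P$- and $Q$-polynomial are governed by orthogonal polynomials in one variable. A bivariate version of these two properties was introduced by Bernard-Cramp\'e-Poulain d'Andecy-Vinet-Zaimi~\cite{bi}. Bannai-Kurihara-Zhao-Zhu~\cite{BKZZ} extended it to any number of variables and any monomial order. Three of the basic bivariate $P$-polynomial examples in \cite{bi} are the nonbinary Johnson schemes, the schemes obtained from attenuated spaces, and the schemes obtained from isotropic spaces.

The $Q$-polynomial property is harder to decide, since it concerns Krein numbers. Cramp\'e-Vinet-Zaimi-Zhang~\cite{biQ} established it for the nonbinary Johnson schemes under a restriction on the parameters. Bannai-Kurihara-Zhao-Zhu~\cite{BKZZQ} proved that the first two families are bivariate $Q$-polynomial for all parameters; see also \cite{att}. They named two further families as the next cases: the generalized Johnson schemes and the schemes on non-maximal isotropic subspaces. The first was recently settled by Kurihara~\cite{Kurihara}, and Zhu~\cite{Zhu} found trivariate structures on the shells of Grassmann schemes. The present paper deals with the second, whose spherical functions were computed by Stanton~\cite{Stanton}.

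Let $\X(n,m)$ be the scheme on the $m$-dimensional isotropic subspaces of a finite classical polar space of rank $n$. For $m=n$ this is a dual polar scheme, which is $Q$-polynomial in one variable. In the following theorems we assume
\[
1\le m\le n-1,\qquad k:=\min\{m,n-m\}.
\]
There is no restriction on the field or on the type of the polar space.

\begin{thm}
\label{thm:main1}
The scheme $\X(n,m)$ is $(k+1)$-variate $Q$-polynomial with respect to a weighted reverse lexicographic order.
\end{thm}

\begin{thm}
\label{thm:main2}
The scheme $\X(n,m)$ is bivariate $Q$-polynomial, for some domain and some monomial order, if and only if $m=1$ or $m=n-1$. In these cases the graded lexicographic order can be used.
\end{thm}

Thus the conclusion of \cite[Theorems 1.1 and 1.2]{BKZZQ} fails for isotropic spaces in general. In fact no fixed number of variables suffices. The primitive idempotents of $\X(n,m)$ have natural labels $E_{ij}$, and we call $i+j$ the \emph{degree} of $E_{ij}$. A $Q$-polynomial structure is \emph{degree-compatible} if idempotents of smaller degree precede those of larger degree in its monomial order. The structure of Theorem~\ref{thm:main1} has this property, as do those in \cite{BKZZQ}.

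\begin{thm}
\label{thm:main3}
Suppose that $\X(n,m)$ is $\ell$-variate $Q$-polynomial.
\begin{enumerate}[label=$(\roman*)$]
\item We have $\ell\ge (k-7)/26$.
\item If $m\ge2$ and the structure is degree-compatible, then $\ell\ge k+1$.
\end{enumerate}
\end{thm}

Hence the least number of variables, called the essential variate in \cite{BKZZ}, grows linearly in $k$. We do not determine it exactly for arbitrary monomial orders when $k\ge3$. We expect the value $k+1$ there too.

It was also expected in \cite[Section 7]{BKZZQ} that isotropic spaces give $A_2$-Leonard pairs in the sense of \cite{IT,CZ}. The construction of such pairs in that paper requires a bivariate $Q$-polynomial structure, so it is not available here. The expectation is correct all the same.

\begin{thm}
\label{thm:main4}
If $m\le n/2$, then the principal module of $\X(n,m)$ carries an $A_2$-Leonard pair.
\end{thm}

Section~\ref{sec:def} recalls the multivariate $Q$-polynomial property. In Section~\ref{sec:iso} we describe the spherical functions of $\X(n,m)$ in a convenient basis, and in Section~\ref{sec:Krein} we use it to study the Krein numbers. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:proof1}. Section~\ref{sec:squares} concerns Hadamard squares of idempotents of large degree, which are needed for the proofs of Theorems~\ref{thm:main2} and~\ref{thm:main3} in Sections~\ref{sec:proof2} and~\ref{sec:proof3}. Section~\ref{sec:Leonard} treats $A_2$-Leonard pairs.

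\section{Multivariate $Q$-polynomial association schemes}
\label{sec:def}

\subsection{Association schemes}

We refer to \cite{BI,BCN} for the basic theory. Let $\X$ be a symmetric association scheme on a set $X$, with primitive idempotents $\{E_\alpha\}_{\alpha\in\mathcal J}$ and $E_o=|X|^{-1}J_X$. The Krein numbers are defined by
\[
(|X|E_\alpha)\circ(|X|E_\beta)=\sum_{\gamma}q_{\alpha\beta}^\gamma\,|X|E_\gamma .
\]
They are nonnegative, and for any $V\in X$ the number $q_{\alpha\beta}^\gamma$ is a positive multiple of
\begin{equation}
\label{eq:triple}
\sum_{U\in X}E_\alpha(U,V)E_\beta(U,V)E_\gamma(U,V).
\end{equation}
We write $\alpha*\beta=\{\gamma\mid q_{\alpha\beta}^\gamma\ne0\}$ and extend $*$ to subsets by taking unions. By \eqref{eq:triple}, the condition $\gamma\in\alpha*\beta$ is symmetric in $\alpha,\beta,\gamma$. By nonnegativity, $\beta_1*\cdots*\beta_u$ is exactly the set of $\gamma$ such that $E_\gamma$ occurs in $E_{\beta_1}\circ\cdots\circ E_{\beta_u}$.

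\subsection{Multivariate polynomial association schemes}

A \emph{monomial order} $\preceq$ is a well-ordering of the monomials in $z_1,\dots,z_\ell$ that is preserved by multiplication. Roughly, $\X$ is $\ell$-variate $Q$-polynomial if each idempotent is a Hadamard polynomial in $\ell$ chosen ones, and the leading monomials label the idempotents. We use the following equivalent form of the definition.

\begin{prop}[{\cite[Proposition 2.16]{BKZZ}}]
\label{prop:TFAE}
The scheme $\X$ is $\ell$-variate $Q$-polynomial with respect to $\preceq$ if and only if there is a bijection $\nu$ from $\mathcal J$ onto a set of monomials, closed under division and containing $z_1,\dots,z_\ell$, such that $\nu(o)=1$ and the elements $g_u=\nu^{-1}(z_u)$ satisfy:
\begin{enumerate}[label=$(\alph*)$]
\item $\beta\in g_u*\alpha$ implies $\nu(\beta)\preceq z_u\nu(\alpha)$;
\item $\nu(\beta)=z_u\nu(\alpha)$ implies $\beta\in g_u*\alpha$.
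\end{enumerate}
\end{prop}

We call $g_1,\dots,g_\ell$ the \emph{generators}, and we say that $\alpha$ is \emph{earlier} than $\beta$ if $\nu(\alpha)\prec\nu(\beta)$. For any choice of $g_1,\dots,g_\ell\in\mathcal J$, put
\[
S(z_{u_1}\cdots z_{u_s})=g_{u_1}*\cdots*g_{u_s},\qquad S(1)=\{o\}.
\]
We call $g_{u_1},\dots,g_{u_s}$ the \emph{factors} of this monomial. The next lemma is the dual of the description of $P$-polynomial structures by $m$-distances in \cite{mdist}.

\begin{lem}
\label{lem:least}
For $\gamma\in\mathcal J$, let $\nu(\gamma)$ be the least monomial $\mu$ with $\gamma\in S(\mu)$. Then $\X$ is $\ell$-variate $Q$-polynomial with respect to $\preceq$, with generators $g_1,\dots,g_\ell$, if and only if $\nu$ is everywhere defined and injective and $\nu(g_u)=z_u$ for all $u$. In this case $\nu$ is the bijection of Proposition~\ref{prop:TFAE}.
\end{lem}

\begin{proof}
Let $\nu'$ be a bijection as in Proposition~\ref{prop:TFAE}. Induction on the number of factors shows, by (a), that $\gamma\in S(\mu)$ implies $\nu'(\gamma)\preceq\mu$, and by (b), that $\gamma\in S(\nu'(\gamma))$. Hence $\nu'=\nu$.

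Conversely, let $\nu$ have the stated properties. Condition (a) holds because $g_u*\alpha\subset S(z_u\nu(\alpha))$. If $\nu(\beta)=z_u\mu$, then $\beta\in g_u*\alpha$ for some $\alpha\in S(\mu)$. Thus $z_u\mu\preceq z_u\nu(\alpha)\preceq z_u\mu$, so $\nu(\alpha)=\mu$. This shows that the image of $\nu$ is closed under division and, by injectivity, that (b) holds.
\end{proof}

\section{Association schemes obtained from isotropic spaces}
\label{sec:iso}

In this section and the next, we allow $1\le m\le n$.

\subsection{Polar spaces}

Consider a classical polar space of rank $n$ over $\F_q$, and let $X_h$ be the set of its $h$-dimensional isotropic (totally isotropic or totally singular) subspaces. Each member of $X_{n-1}$ lies in $q^e+1$ members of $X_n$, where $e\in\{0,\frac12,1,\frac32,2\}$ depends on the type. For $U\in X_h$, the \emph{residue} $U^\perp/U$ is a polar space of the same type and of rank $n-h$; see \cite[Section 9.4]{BCN}. Put
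\[
[s]=\frac{q^s-1}{q-1},\qquad \theta=-q^{1-e},\qquad N(z)=\frac{(z-1)(z-\theta)}{(1-q)\theta}.
\]
A polar space of rank $s$ has $[s](1+q^{e+s-1})=N(q^s)$ points. Let
\[
\D=\{(i,j)\in\N^2\mid i+j\le m,\ j\le n-m\}.
\]
By Witt's theorem, the orbits of the isometry group on $X_m\times X_m$ are the relations
\[
R_{xy}=\{(U,V)\mid \dim U\cap V^\perp=m-x,\ \dim U\cap V=m-x-y\},\qquad (x,y)\in\D .
\]
They are nonempty and symmetric, and they form the scheme $\X(n,m)$; see \cite{Stanton,bi}. Since the relations are orbits, each eigenspace of the scheme is an irreducible module for the isometry group.

For $\alpha=(i,j)\in\N^2$, write $|\alpha|=i+j$ and $j(\alpha)=j$, and put
\[
\xi_0=q^{n+1-i-j},\qquad \xi_1=\theta q^i,\qquad \xi_2=q^j .
\]
Let $o=(0,0)$, $\epsilon_1=(1,0)$ and $\epsilon_2=(0,1)$. The symbol $\le$ denotes the componentwise order on $\N^2$. For $r\in\{1,2\}$ we write $r'=3-r$.

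\subsection{Raising and lowering operators}

Following Delsarte~\cite{Delsarte} and Stanton~\cite{Stanton}, we use the operators
\[
(Rf)(U)=\sum_{W\in X_{h-1},\,W\subset U}f(W),\qquad (Lf)(U)=\sum_{W\in X_{h+1},\,W\supset U}f(W)\qquad(U\in X_h).
\]
Fix $V\in X_m$, put $\zeta=q^{n-m}$, and define functions of an isotropic subspace $U$ by
\[
w=\zeta\,|U\cap V|,\qquad b=|U\cap V^\perp|,\qquad \omega_\tau=w-\tau b\quad(\tau\in\R).
\]
Here $|\cdot|$ counts vectors. Our basic polynomials, which play the role of the split basis of a Leonard pair, are
\[
\psi_{(i,j)}=\prod_{s=0}^{i-1}\omega_{\theta q^s}\prod_{s=0}^{j-1}\omega_{q^s}.
\]
Writing $\omega_\tau$ as a combination of $\omega_{\xi_1}$ and $\omega_{\xi_2}$ gives
\begin{equation}
\label{eq:mult}
\omega_\tau\psi_\alpha=\sum_{r=1,2}\frac{\tau-\xi_{r'}}{\xi_r-\xi_{r'}}\,\psi_{\alpha+\epsilon_r}.
\end{equation}
In particular, the $\psi_\alpha$ with $|\alpha|=d$ span the homogeneous polynomials of degree $d$ in $w,b$. Put
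\[
\lambda_h(\alpha)=\frac{(q^{n-h}-\xi_1)(q^{n-h}-\xi_2)}{(1-q)\theta},\qquad \pi(z)=\frac{(z-1)(z-\theta)}{(q-1)z}.
\]

\begin{lem}
\label{lem:RL}
As functions on $X_h$,
\begin{align}
L\psi_\alpha&=\lambda_h(\alpha)\psi_\alpha,\label{eq:L}\\
R\psi_\alpha&=[h-|\alpha|]\psi_\alpha+q^h\sum_{r=1,2}\frac{\pi(\xi_r)(\zeta-\xi_r/q)}{\xi_r-\xi_{r'}}\,\psi_{\alpha-\epsilon_r}.\label{eq:R}
\end{align}
The $r$-th summand is zero if $\alpha-\epsilon_r\notin\N^2$.
\end{lem}

\begin{proof}
Let $F=\psi_\alpha$, $d=|\alpha|$, $U\in X_h$ and $z=q^{n-h}$. In the residue of $U$, the isotropic subspace $\bar V=((V\cap U^\perp)+U)/U$ has $zb/w$ vectors. The residue of $\bar V$ has rank $\log_q(w/b)$. The members of $X_{h+1}$ containing $U$ are the points of $U^\perp/U$. The pair $(w,b)$ becomes $(qw,qb)$ at the points of $\bar V$, becomes $(w,qb)$ at the other points of $\bar V^\perp$, and is unchanged elsewhere. Hence
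\[
LF=N(z)F+\frac{zb/w-1}{q-1}(q^d-1)F+\frac{zb}{w}N(w/b)\bigl(F(w,qb)-F\bigr).
\]
We have $\omega_\theta\omega_1F(w,qb)=\omega_{\xi_1}\omega_{\xi_2}F$ and $\xi_1\xi_2=\theta q^d$. So the right-hand side is $F/((1-q)\theta)$ times
\[
(z-1)(z-\theta)-\Bigl(\frac{zb}{w}-1\Bigr)(\xi_1\xi_2-\theta)+z(1+\theta-\xi_1-\xi_2)+\frac{zb}{w}(\xi_1\xi_2-\theta),
\]
which equals $(z-\xi_1)(z-\xi_2)$. This proves \eqref{eq:L}.

Next, sort the hyperplanes of $U$ according to whether they contain $U\cap V^\perp$, contain $U\cap V$ but not $U\cap V^\perp$, or contain neither. This gives
\begin{align*}
(q-1)RF&=\Bigl(\frac{q^h}{b}-1\Bigr)F+q^h\Bigl(\frac{\zeta}{w}-\frac1b\Bigr)F(w,b/q)+q^h\Bigl(1-\frac\zeta w\Bigr)F(w/q,b/q)\\
&=(q^{h-d}-1)F+q^hG,
\end{align*}
where
\[
G=\frac{F-F(w,b/q)}{b}+\zeta\,\frac{F(w,b/q)-q^{-d}F}{w}.
\]
This is a homogeneous polynomial of degree $d-1$. Both $F$ and $F(w,b/q)$ are divisible by $\psi_{(\max(i-1,0),\max(j-1,0))}$, hence so is $G$. Therefore $G$ is a combination of those $\psi_{\alpha-\epsilon_r}$ that are defined. At $(w,b)=(\xi_r/q,1)$, both $F$ and $\psi_{\alpha-\epsilon_{r'}}$ vanish, while
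\[
G=\Bigl(\frac{q\zeta}{\xi_r}-1\Bigr)F(w,b/q),\qquad F(w,b/q)=\frac{(\xi_r-1)(\xi_r-\theta)}{q(\xi_r-\xi_{r'})}\,\psi_{\alpha-\epsilon_r}.
\]
This determines the coefficients and proves \eqref{eq:R}.
\end{proof}

\subsection{Spherical functions}

Let $\cA$ be the space of functions of $U\in X_m$ that depend only on the relation between $U$ and $V$. The map $M\mapsto M(\cdot,V)$ identifies the Bose-Mesner algebra with $\cA$, and the Hadamard product with the pointwise product. If $A_{xy}$ is the adjacency matrix of $R_{xy}$, then on $X_m$ we have
\begin{equation}
\label{eq:adj}
RL=[m]I+A_{10}+A_{01},\qquad LR=N(\zeta)I+A_{01}.
\end{equation}
Put $\D^+=\{(i,j)\in\N^2\mid i+j\le m+1,\ j\le n-m\}$ and
\[
\Lambda_\alpha(z)=\frac{(z-\xi_0)(z-\xi_1)(z-\xi_2)}{(q-1)^2\theta z}.
\]
Then $[m-|\alpha|]\lambda_{m-1}(\alpha)=\Lambda_\alpha(q\zeta)$ and $[m+1-|\alpha|]\lambda_m(\alpha)=\Lambda_\alpha(\zeta)$.

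\begin{prop}
\label{prop:spherical}
The functions $\psi_\alpha$ $(\alpha\in\D)$ form a basis of $\cA$, and $\psi_{(i,j)}=0$ on $X_m$ for $j>n-m$. The primitive idempotents of $\X(n,m)$ can be labeled by $\D$ so that $E_\alpha$ is the projection onto the common eigenspace of $RL$ and $LR$ with eigenvalues $\Lambda_\alpha(q\zeta)$ and $\Lambda_\alpha(\zeta)$. For each $\alpha\in\D^+$ there is a combination
\[
\phi_\alpha=\psi_\alpha+\sum_{\beta<\alpha}c_{\alpha\beta}\psi_\beta
\]
which is a nonzero multiple of $E_\alpha(\cdot,V)$ if $\alpha\in\D$, and is zero on $X_m$ otherwise. Moreover,
\begin{equation}
\label{eq:c}
c_{\alpha,\alpha-\epsilon_r}=-\frac{q^m\pi(\xi_r)(q\zeta-\xi_r)^2}{(q\xi_0-\xi_r)(\xi_r-\xi_{r'})}.
\end{equation}
\end{prop}

\begin{proof}
For $0\le u\le v\le m$, the polynomial $\prod_{0\le s<u}(w-\zeta q^s)\prod_{v<s\le m}(b-q^s)$ has degree at most $m$. It is nonzero exactly when $\dim U\cap V\ge u$ and $\dim U\cap V^\perp\le v$. By triangularity, the polynomials of degree at most $m$ span $\cA$. On $R_{xy}$ we have $w/b=q^{n-m-y}$, so $\psi_{(i,j)}=0$ for $j>n-m$. Hence the $\psi_\alpha$ with $\alpha\in\D$ span $\cA$, and they form a basis because $\dim\cA=|\D|$.

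By Lemma~\ref{lem:RL}, the operators $RL$ and $LR$ send $\psi_\alpha$ to $\Lambda_\alpha(q\zeta)\psi_\alpha$ and $\Lambda_\alpha(\zeta)\psi_\alpha$, modulo $\Span\{\psi_\beta\mid\beta<\alpha\}$. The product $\xi_0\xi_1\xi_2=\theta q^{n+1}$ does not depend on $\alpha$. So these two eigenvalues determine the cubic $(z-\xi_0)(z-\xi_1)(z-\xi_2)$. For $\alpha\in\D^+$ we have $\xi_1<0<\xi_2\le\zeta\le\xi_0$, so they determine $\alpha$. The assertions for $\alpha\in\D$ follow. For $\alpha\in\D^+\setminus\D$, the pair of eigenvalues does not occur in $\cA$, which forces $\psi_\alpha\in\Span\{\psi_\beta\mid\beta<\alpha\}$.

In both cases $RL\phi_\alpha=\Lambda_\alpha(q\zeta)\phi_\alpha$. Comparing the coefficients of $\psi_{\alpha-\epsilon_r}$ gives
\[
\bigl(\Lambda_\alpha(q\zeta)-\Lambda_{\alpha-\epsilon_r}(q\zeta)\bigr)c_{\alpha,\alpha-\epsilon_r}=q^m\lambda_{m-1}(\alpha)\frac{\pi(\xi_r)(\zeta-\xi_r/q)}{\xi_r-\xi_{r'}} .
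\]
Since $\Lambda_\alpha(z)-\Lambda_{\alpha-\epsilon_r}(z)=(z-\xi_{r'})(\xi_0-\xi_r/q)/((q-1)\theta)$, we obtain \eqref{eq:c}.
\end{proof}

Up to normalization, the $\phi_\alpha$ $(\alpha\in\D)$ are the spherical functions of \cite{Stanton}. They are orthogonal on $X_m$. For $d\le m$, those with $|\alpha|\le d$ span the polynomials of degree at most $d$.

\section{Krein numbers}
\label{sec:Krein}

\subsection{Krein numbers $q^\beta_{10,\alpha}$ and $q^\beta_{01,\alpha}$}

Define a distance on $\N^2$ by
\[
\partial\bigl((i,j),(s,t)\bigr)=\max\{|i-s|,\ |j-t|,\ |i+j-s-t|\}.
\]
It is the path distance for the six steps $\pm\epsilon_1$, $\pm\epsilon_2$, $\pm(\epsilon_1-\epsilon_2)$. Up to additive constants, $\phi_{10}=\omega_\theta$ and $\phi_{01}=\omega_1$. So the cases $\tau=\theta$ and $\tau=1$ of the next proposition describe $q^\beta_{10,\alpha}$ and $q^\beta_{01,\alpha}$ for $\beta\ne\alpha$, up to nonzero normalizing factors.

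\begin{prop}
\label{prop:rec}
For $\alpha\in\D$, write $\omega_\tau\phi_\alpha=\sum_{\beta\in\D}C_\tau(\alpha,\beta)\phi_\beta$. Then $C_\tau(\alpha,\beta)=0$ unless $\partial(\alpha,\beta)\le1$. Whenever the second argument lies in $\D$, we have
\begin{align*}
C_\tau(\alpha,\alpha+\epsilon_r)&=\frac{\tau-\xi_{r'}}{\xi_r-\xi_{r'}},\\
C_\tau(\alpha,\alpha-\epsilon_r)&=\frac{\tau-\xi_{r'}}{\xi_r/q-\xi_{r'}}\cdot\frac{\|\phi_\alpha\|^2}{\|\phi_{\alpha-\epsilon_r}\|^2},\\
C_\tau(\alpha,\alpha-\epsilon_r+\epsilon_{r'})&=\frac{q^m(\xi_r-1)(\xi_r-\theta)(q\zeta-\xi_r)^2\,(\xi_0-\tau)}{(\xi_r-\xi_{r'})(\xi_r-q\xi_{r'})(\xi_0-\xi_r)(q\xi_0-\xi_r)}.
\end{align*}
In particular, the coefficients of the steps $\pm\epsilon_1$, $\pm\epsilon_2$ and $\pm(\epsilon_1-\epsilon_2)$ are positive multiples of $\xi_2-\tau$, $\tau-\xi_1$ and $\xi_0-\tau$, respectively.
\end{prop}

\begin{proof}
By \eqref{eq:mult} and Proposition~\ref{prop:spherical}, $C_\tau(\alpha,\beta)\ne0$ implies $\beta\le\alpha+\epsilon_1$ or $\beta\le\alpha+\epsilon_2$. Multiplication by $\omega_\tau$ is self-adjoint, so
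\[
C_\tau(\alpha,\beta)\|\phi_\beta\|^2=C_\tau(\beta,\alpha)\|\phi_\alpha\|^2 .
\]
Thus the same condition holds with $\alpha$ and $\beta$ interchanged. Together, the two conditions give $\partial(\alpha,\beta)\le1$.

The first formula follows from \eqref{eq:mult}, and the second from the first by self-adjointness. For the third, subtract from $\omega_\tau\phi_\alpha$ the multiples of $\phi_{\alpha+\epsilon_1}$ and $\phi_{\alpha+\epsilon_2}$ that remove the terms of degree $|\alpha|+1$. (An index outside $\D^+$ is omitted, since its $\psi$ vanishes.) The coefficient of $\psi_{\alpha-\epsilon_r+\epsilon_{r'}}$ in the remainder is the required number. It equals
\[
c_{\alpha,\alpha-\epsilon_r}\frac{q\tau-\xi_r}{q\xi_{r'}-\xi_r}-c_{\alpha+\epsilon_{r'},\,\alpha+\epsilon_{r'}-\epsilon_r}\frac{\tau-\xi_r}{\xi_{r'}-\xi_r}.
\]
By \eqref{eq:c}, this is
\[
\frac{q^m\pi(\xi_r)(q\zeta-\xi_r)^2}{(\xi_r-\xi_{r'})(\xi_r-q\xi_{r'})}\left(\frac{q\tau-\xi_r}{q\xi_0-\xi_r}-\frac{\tau-\xi_r}{\xi_0-\xi_r}\right),
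\]
which simplifies to the third formula. The signs follow from $\xi_1\le\theta<0<1\le\xi_2\le\zeta<\xi_0$.
\end{proof}

\begin{Rem}
The nonbinary Johnson schemes are the $q=1$ analogues of $\X(n,m)$. The coefficient of $\phi_{(i+1,j)}$ in $\omega_1\phi_{(i,j)}$ is $(q^j-1)/(q^j-\theta q^i)$. It vanishes at $q=1$, in agreement with \cite[Proposition 4.1]{BKZZQ}. For $q>1$ and $j>0$ it does not vanish, and this is the source of Theorems~\ref{thm:main2} and~\ref{thm:main3}.
\end{Rem}

\subsection{Extremal Krein numbers}

\begin{lem}
\label{lem:top}
Let $\alpha,\gamma,\beta_1,\dots,\beta_u\in\D$ and $d=|\beta_1|+\dots+|\beta_u|$.
\begin{enumerate}[label=$(\roman*)$]
\item If $\gamma\in\alpha*\beta_1*\cdots*\beta_u$, then $\partial(\alpha,\gamma)\le d$. In particular, every element of $\beta_1*\cdots*\beta_u$ has degree at most $d$.
\item If $|\gamma|=d$, then $\gamma\in\beta_1*\cdots*\beta_u$ if and only if $\beta_v\le\gamma$ for all $v$.
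\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:rec}, because $\prod_v\phi_{\beta_v}$ is a polynomial of degree $d$ in $w,b$.

In (ii), the coefficient of $\phi_\gamma$ in $\prod_v\phi_{\beta_v}$ is the coefficient of $\psi_\gamma$ in $\prod_v\psi_{\beta_v}$. Let $(I,J)$ be the componentwise maximum of the $\beta_v$. The last product is $\psi_{(I,J)}$ times linear forms $\omega_\tau$ with $\theta q^I<\tau<q^J$. For such $\tau$ and any $\alpha\ge(I,J)$, both coefficients in \eqref{eq:mult} are positive. So $\psi_\gamma$ occurs exactly when $\gamma\ge(I,J)$.
\end{proof}

\begin{lem}
\label{lem:extremal}
Let $\alpha,\beta,\gamma\in\D$. If $\beta\le\gamma$ and $\partial(\alpha,\gamma)=|\beta|$, then $\gamma\in\alpha*\beta$.
\end{lem}

\begin{proof}
If $\alpha\le\gamma$ or $\alpha\ge\gamma$, apply Lemma~\ref{lem:top}(ii) and the symmetry of $*$. Otherwise, there is an $r$ such that all shortest paths from $\gamma$ to $\alpha$ use only the steps $\pm\epsilon_r$ and $\pm(\epsilon_1-\epsilon_2)$. Such paths are monotone in $i$, $j$ and $i+j$, so they lie in $\D$.

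By Proposition~\ref{prop:rec}, terms of $\phi_\beta$ of degree less than $|\beta|$ do not contribute to the coefficient of $\phi_\alpha$ in $\phi_\beta\phi_\gamma$. We may therefore replace $\phi_\beta$ by $\psi_\beta$ and apply its linear factors $\omega_\tau$ to $\phi_\gamma$ in any order. The coefficient becomes a sum over the shortest paths of products of numbers $C_\tau$. We choose the order so that all these numbers are positive. For the steps $\pm(\epsilon_1-\epsilon_2)$ this is automatic, since $\tau<\xi_0$.

Let $\beta=(u,v)$. If $r=1$, apply $\omega_{q^{v-1}},\dots,\omega_q,\omega_1$ first, in this order. Before the $s$-th step, the second coordinate of the path is at least $j(\gamma)-s+1>v-s$. So $\xi_2>\tau$ for these factors, and the same holds for the remaining ones because they have $\tau<0$. If $r=2$, apply $\omega_{\theta q^{u-1}},\dots,\omega_{\theta}$ first. In the same way, $\tau>\xi_1$ at every step.
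\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:proof1}

From now on, the \emph{weight} $\wt\mu$ of a monomial $\mu$ is the sum of the degrees of its factors. Take the $k+1$ generators
\[
g_0=(1,0),\qquad g_u=(0,u)\quad(1\le u\le k),
\]
with variables $z_0,\dots,z_k$. Order the monomials by weight. Of two monomials of equal weight, the smaller is the one with the larger exponent at the last variable where they differ. This is a monomial order.

Let $\gamma=(i,j)\in\D$, so that $j\le k$. By Lemma~\ref{lem:top}, no monomial of weight less than $i+j$ has $\gamma\in S(\mu)$. A monomial of weight $i+j$ has $\gamma\in S(\mu)$ exactly when all its factors are at most $\gamma$. The least such monomial is
\[
\nu(i,j)=\begin{cases}
z_0^{\,i}&\text{if } j=0,\\
z_j^{\,a}&\text{if } j\ge1,\ i+j=aj,\\
z_j^{\,a}z_c&\text{if } j\ge1,\ i+j=aj+c,\ 0<c<j.
\end{cases}
\]
Here $a\ge1$. The weight of $\nu(i,j)$ determines $i+j$, and its last variable determines $j$. So $\nu$ is injective, and $\nu(g_u)=z_u$ for all $u$. Lemma~\ref{lem:least} now proves the theorem. The structure is degree-compatible because $\wt\nu(\gamma)=|\gamma|$.\qed

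\section{Hadamard squares}
\label{sec:squares}

A lower bound for arbitrary monomial orders must exclude generators of large degree, about whose squares Section~\ref{sec:Krein} says little. We study these squares by induction on the rank. The construction is in the spirit of Hoefsmit's seminormal bases for Hecke algebras of type $B$~\cite{Hoefsmit}, but we verify it directly.

\subsection{Lifting from a residue}

Let $\alpha=(i,j)$ with $i+2j\le n$. A \emph{chain of type $\alpha$} is a sequence of functions $f_h\colon X_h\to\R$, zero unless $|\alpha|\le h\le n-j$, such that for all $h$
\[
Rf_{h-1}=[h-|\alpha|]f_h,\qquad Lf_{h+1}=\lambda_h(\alpha)f_h .
\]
By Proposition~\ref{prop:spherical}, $f_m$ lies in the image of $E_\alpha$ whenever $\alpha\in\D$. In a nonzero chain, $f_h\ne0$ for all $|\alpha|\le h\le n-j$, because $[h+1-|\alpha|]$ and $\lambda_h(\alpha)$ are nonzero for $|\alpha|\le h<n-j$.

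Fix a point $p\in X_1$. For an isotropic subspace $U$, put $\bar U=((U\cap p^\perp)+p)/p$.

\begin{lem}
\label{lem:lift}
Let $f'$ be a chain of type $\alpha$ in the residue of $p$, and let $d=|\alpha|$. Let $\alpha^+\in\{\alpha,\alpha+\epsilon_1,\alpha+\epsilon_2\}$ satisfy $|\alpha^+|+j(\alpha^+)\le n$. Put
\[
\bigl(a_1(h),a_2(h),a_3(h)\bigr)=\begin{cases}
(q^d,\ 1,\ 1)&\text{if }\alpha^+=\alpha,\\
(q^h-q^n/\xi_r,\ q^{h-d}-1,\ \xi_rq^{h-n}-1)&\text{if }\alpha^+=\alpha+\epsilon_r,
\end{cases}
\]
where $\xi_r$ belongs to $\alpha$. Then
\[
f_h(U)=\begin{cases}
a_1(h)f'_{h-1}(\bar U)&\text{if }p\subset U,\\
a_2(h)f'_{h}(\bar U)&\text{if }p\not\subset U\subset p^\perp,\\
a_3(h)f'_{h-1}(\bar U)&\text{if }U\not\subset p^\perp
\end{cases}
\]
defines a chain of type $\alpha^+$. The numbers $a_s(h)$ are nonzero for $|\alpha^+|\le h\le n-j(\alpha^+)$.
\end{lem}

\begin{proof}
If $\alpha^+=\alpha+\epsilon_r$, then $a_2$ vanishes only at $h=d$. The numbers $a_1$ and $a_3$ vanish only when $r=2$ and $h=n-j(\alpha)$. This gives the last assertion and the required vanishing of $f_h$.

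We call the three cases in the definition the three \emph{kinds} of $U$. Let $U\in X_h$. Its hyperplanes are as follows.
\begin{itemize}
\item First kind: those containing $p$ correspond to the hyperplanes of $\bar U$. The other $q^{h-1}$ are of the second kind and have image $\bar U$.
\item Second kind: all are of the second kind, and they correspond to the hyperplanes of $\bar U$.
\item Third kind: $U\cap p^\perp$ is of the second kind and has image $\bar U$. The others are of the third kind, with $q$ of them over each hyperplane of $\bar U$.
\end{itemize}
With $d^+=|\alpha^+|$, the equation for $R$ therefore reduces to
\begin{align*}
[h-1-d]\,a_1(h-1)+q^{h-1}a_2(h-1)&=[h-d^+]\,a_1(h),\\
[h-d]\,a_2(h-1)&=[h-d^+]\,a_2(h),\\
a_2(h-1)+q[h-1-d]\,a_3(h-1)&=[h-d^+]\,a_3(h).
\end{align*}
These hold by substitution.

Now consider the members of $X_{h+1}$ containing $U$. If $U$ is of the first or third kind, they are of the same kind and correspond bijectively to the isotropic subspaces covering $\bar U$. If $U$ is of the second kind, they consist of $U+p$, of $q$ subspaces of the second kind over each isotropic subspace covering $\bar U$, and of
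\[
N(q^{n-h})-1-qN(q^{n-h-1})=q^{e+2(n-h-1)}
\]
subspaces of the third kind with image $\bar U$. The number $\lambda_h$ for the residue equals $\lambda_{h+1}$ for the whole space. So the equation for $L$ reduces to
\begin{gather*}
\lambda_h(\alpha)a_s(h+1)=\lambda_h(\alpha^+)a_s(h)\qquad(s=1,3),\\
a_1(h+1)+q\lambda_{h+1}(\alpha)a_2(h+1)+q^{e+2(n-h-1)}a_3(h+1)=\lambda_h(\alpha^+)a_2(h).
\end{gather*}
The first line is immediate. For the second, put $z=q^{n-h}$ and $Y=q^{h-d}$, and use $\xi_1\xi_2=\theta q^d$ and $q^{e+2(n-h-1)}=-z^2/(q\theta)$. Multiply both sides by $(1-q)\theta$. For $\alpha^+=\alpha$ we obtain the identity
\[
(1-q)\xi_1\xi_2+q(z/q-\xi_1)(z/q-\xi_2)+(q-1)z^2/q=(z-\xi_1)(z-\xi_2).
\]
For $\alpha^+=\alpha+\epsilon_r$ we obtain $z-q\xi_r$ times the identity
\[
(q-1)(\xi_{r'}Y-z/q)+(z/q-\xi_{r'})(qY-1)=(z-\xi_{r'})(Y-1).\qedhere
\]
\end{proof}

Let $\alpha\in\D$. Start from the constant chain in rank $0$, lift $n-|\alpha|$ times without changing the type, and then lift $|\alpha|$ times while raising it. This produces a nonzero chain of type $\alpha$. The $m$-th terms of all chains of type $\alpha$ thus form a nonzero submodule of the image of $E_\alpha$. By irreducibility, \emph{every vector in the image of $E_\alpha$ is the $m$-th term of a chain of type $\alpha$.}

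\subsection{Constituents of squares}

\begin{prop}
\label{prop:square}
Let $\alpha,\beta,\gamma\in\D$ with $o\ne\alpha\le\beta$, and put
\[
m_0=\max\{|\alpha|,|\gamma|\},\qquad n_0=m_0+\max\{j(\alpha),j(\gamma)\}.
\]
Suppose that $\gamma\in\alpha*\alpha$ in the scheme $\X(n_0,m_0)$ of a residue of rank $n_0$, and that $n\ge n_0+|\beta|-|\alpha|$. Then $\gamma\in\beta*\beta$ in $\X(n,m)$.
\end{prop}

\begin{proof}
For $\delta\in\N^2$, put $H(\delta)=\max\{|\delta|,|\gamma|\}$ and $J(\delta)=\max\{j(\delta),j(\gamma)\}$. Call $(\delta,\rho)$ \emph{good} if $H(\delta)+J(\delta)\le\rho$ and, in rank $\rho$, there are chains $f$ and $g$ of types $\delta$ and $\gamma$ such that
\[
t_h:=\sum_{U\in X_h}f_h(U)^2g_h(U)>0\qquad\text{for }H(\delta)\le h\le\rho-J(\delta).
\]
Outside this range, $t_h=0$. For $(\alpha,n_0)$ the range consists of $m_0$ alone. So this pair is good, by \eqref{eq:triple} and the last statement of the previous subsection.

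Suppose that $(\delta,\rho-1)$ is good, with sums $t'_h$. Let $\delta^+\in\{\delta,\delta+\epsilon_1,\delta+\epsilon_2\}$ satisfy $H(\delta^+)+J(\delta^+)\le\rho$. Using Lemma~\ref{lem:lift}, lift the first chain to type $\delta^+$ and the second to type $\gamma$. Over a given $\bar U$, there are $1$, $q^h$ and $q^{e+2\rho-h-1}$ members of $X_h$ of the three kinds. Hence
\[
t_h=\bigl(q^{|\gamma|}a_1(h)^2+q^{e+2\rho-h-1}a_3(h)^2\bigr)t'_{h-1}+q^ha_2(h)^2\,t'_h .
\]
For $H(\delta^+)\le h\le\rho-J(\delta^+)$, both coefficients are positive. Also $t'_{h-1}$ and $t'_h$ are nonnegative and not both zero. So $(\delta^+,\rho)$ is good.

Now go from $(\alpha,n_0)$ to $(\beta,n)$, raising $\rho$ by one at each step. Take first the steps that keep $\delta$ fixed, then those adding $\epsilon_1$, and last those adding $\epsilon_2$. Along this path, $H(\delta)$ and $J(\delta)$ are convex functions of $\rho$. So $\rho-H(\delta)-J(\delta)$ is concave. It is nonnegative at both ends, hence everywhere, and $(\beta,n)$ is good.

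Since $H(\beta)\le m\le n-J(\beta)$, we have $\sum_Uf_m(U)^2g_m(U)>0$, where $f_m$ and $g_m$ lie in the images of $E_\beta$ and $E_\gamma$. The function $f_m^2$ lies in the image of $E_\beta\circ E_\beta$. Therefore $\gamma\in\beta*\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}
\label{sec:proof2}

If $k=1$, the order of Section~\ref{sec:proof1} is the graded lexicographic order in two variables. The domain is $\{z_0^i\mid i\le m\}\cup\{z_1^i\mid i\le m\}$.

Let $k\ge2$, and suppose that there is a structure with at most two variables. Let $z_1$ be the least variable and $g=(i,j)$ its generator. The only monomials that can be at most $z_1^2$ are $1,z_1,z_2,z_1^2$. By Lemma~\ref{lem:least}, $g*g$ has at most two elements other than $o$ and $g$. We exhibit three.

By Lemmas~\ref{lem:top}(ii) and~\ref{lem:extremal}, the following pairs satisfy $\gamma\in\alpha*\alpha$ in $\X(n_0,m_0)$:
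\[
\begin{array}{c|ccccccc}
\alpha&(1,0)&(1,0)&(1,0)&(0,1)&(0,1)&(2,0)&(0,2)\\
\gamma&(0,1)&(2,0)&(1,1)&(1,0)&(1,1)&(0,2)&(2,0)\\ \hline
n_0&2&2&3&2&3&4&4
\end{array}
\]
In each column $n_0\le|\alpha|+2$, and we have $n\ge|g|+2$. So Proposition~\ref{prop:square} gives $\gamma\in g*g$ whenever $\alpha\le g$. In addition, $(0,2)\in(0,1)*(0,1)$ by Lemma~\ref{lem:top}(ii). Thus $g*g$ contains the following elements:
\[
\begin{array}{l|l}
g=(1,0)&(0,1),\ (1,1),\ (2,0)\\
g=(0,1)&(1,0),\ (1,1),\ (0,2)\\
i\ge1,\ j\ge1&(1,0),\ (0,1),\ (2,0)\\
i\ge2,\ j=0&(0,1),\ (1,1),\ (0,2)\\
i=0,\ j\ge2&(1,0),\ (1,1),\ (2,0)
\end{array}
\]
None of them equals $o$ or $g$. This is a contradiction.\qed

\section{Proof of Theorem~\ref{thm:main3}}
\label{sec:proof3}

Fix an $\ell$-variate $Q$-polynomial structure on $\X(n,m)$, and let $\nu$ be as in Lemma~\ref{lem:least}.

\subsection{Arbitrary monomial orders}

Suppose that $k\ge26\ell+8$. Choose $a$ with $1\le a\le4\ell+1$ such that no generator has a coordinate equal to $a$ or $a+1$. This is possible because each generator excludes at most four values. Similarly, choose $c$ with $6a+2\le c\le6a+2+2\ell$ such that no generator has degree $c-1$ or $c$. Then $c\le k$.

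Give $(s,t)\in\N^2$ the coordinates $(s-a,\ t-a,\ c-s-t)$. Let $Z$ be the set of points whose three coordinates are nonnegative, with exactly one equal to zero. Thus $Z\subset\D$ is the boundary of a triangle with its corners removed, and it is a cycle for the adjacency $\partial=1$. By the choice of $a$ and $c$, none of the three coordinates of a generator is $0$ or $1$. Call a generator \emph{large} if its degree exceeds $a$, and \emph{small} otherwise.

\begin{lem}
\label{lem:large}
If $g$ is large, then $g*g$ contains two points of $Z$.
\end{lem}

\begin{proof}
If both entries of $g$ are positive, choose $\alpha\le g$ with $|\alpha|=a+1$ and $\alpha\le(a,a)$. Consider the pairs $(\alpha,\gamma)$ with $\gamma=(a+2,a)$ and $\gamma=(a,a+2)$. If $g=(0,j)$, then $j\ge a+2$, and we consider
\[
(\alpha,\gamma)=\bigl((0,a+1),(a,a+2)\bigr),\quad\bigl((0,a+2),(a,a+4)\bigr).
\]
If $g=(i,0)$, we take the mirror images of these.

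In every case $\gamma\in Z$, $\alpha\le\gamma$ and $|\gamma|=2|\alpha|$. So $\gamma\in\alpha*\alpha$ in $\X(n_0,m_0)$ by Lemma~\ref{lem:top}(ii), where $n_0=2|\alpha|+j(\gamma)$. Moreover,
\[
n_0+|g|-|\alpha|=|g|+|\alpha|+j(\gamma)\le m+2a+6\le m+c\le n .
\]
Proposition~\ref{prop:square} gives $\gamma\in g*g$.
\end{proof}

\begin{lem}
\label{lem:ring}
Let $g$ be a generator and $d\le2a$. If some point of $Z$ is at distance at most $d$ from $g$, then two points of $Z$ are at distance exactly $d$ from $g$.
\end{lem}

\begin{proof}
The diameter of $Z$ is at least $c-2a-1>4a$, so some point of $Z$ is at distance more than $d$ from $g$. If another is at distance less than $d$, then each of the two arcs joining them contains a point at distance $d$. It remains to show that every point of $Z$ has a neighbor in $Z$ that is not farther from $g$.

Let the point have coordinates $(u_1,u_2,u_3)$. By symmetry, assume $u_1=0$. Let $(v_1,v_2,v_3)$ be these coordinates minus those of $g$. The distance from $g$ is $\sum_s\max\{v_s,0\}$. Moving one unit from coordinate $s$ to coordinate $t$ does not increase it if $v_s>0$ or $v_t<0$. For each $s\in\{2,3\}$, a neighbor in $Z$ is obtained by moving a unit from coordinate $s$. The unit goes to coordinate $5-s$ if $u_s\ge2$, and to coordinate $1$ if $u_s=1$.

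If $v_2>0$ or $v_3>0$, we are done. Otherwise $v_2,v_3\le0$, and they are not both zero because $v_1\ne0$. It suffices to find $t\in\{2,3\}$ with $v_t<0$ and $u_{5-t}\ge2$. This is clear if $u_2,u_3\ge2$. If $u_t=1$, then $v_t\neq0$ because no coordinate of $g$ is $1$, and this $t$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}(i)]
Let $\mu$ be the least monomial such that $S(\mu)$ meets $Z$. Every $\gamma\in S(\mu)\cap Z$ has $\nu(\gamma)=\mu$, and $\nu$ is injective. Hence
\begin{equation}
\label{eq:notwo}
|S(\mu')\cap Z|\le1\qquad\text{for all }\mu'\preceq\mu .
\end{equation}
If $\mu$ had two large factors, counted with multiplicity, then the square of the smaller variable would be at most $\mu$. This contradicts \eqref{eq:notwo} and Lemma~\ref{lem:large}. So $\mu$ has at most one large factor.

Let $\mu_0$ be the product of the small factors, and put $d=\wt\mu_0$. All small generators are at most $(a,a)$. If $d>2a$, then $\mu_0$ has a divisor $\mu'$ of some weight $d'$ with $2a<d'\le3a$. By Lemma~\ref{lem:top}(ii), $S(\mu')$ contains the two points $(d'-a,a)$ and $(a,d'-a)$ of $Z$, contrary to \eqref{eq:notwo}. Thus $d\le2a$.

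All points of $Z$ have degree greater than $2a$, so $\mu$ has exactly one large factor $g$. By Lemma~\ref{lem:top}(i), some point of $Z$ is within distance $d$ of $g$. By Lemma~\ref{lem:ring}, there are two points $\gamma_1,\gamma_2\in Z$ at distance exactly $d$ from $g$.

The componentwise maximum of the factors of $\mu_0$ is at most $(a,a)$ and has degree at most $d$. Choose $\beta$ between this maximum and $(a,a)$ with $|\beta|=d$. Then $\beta\in S(\mu_0)$ by Lemma~\ref{lem:top}(ii), and $\beta\le\gamma_1,\gamma_2$. By Lemma~\ref{lem:extremal}, $\gamma_1,\gamma_2\in g*\beta\subset S(\mu)$. This contradicts \eqref{eq:notwo}. Therefore $k\le26\ell+7$.
\end{proof}

\subsection{Degree-compatible structures}

\begin{proof}[Proof of Theorem~\ref{thm:main3}(ii)]
If $\gamma\ne o$ is not a generator, then $\nu(\gamma)=\nu(\alpha)\nu(\beta)$ for some $\alpha,\beta\ne o$ that are earlier than $\gamma$. Let $x$ be the earlier and $y$ the later of $(1,0)$ and $(0,1)$. Then $x$ is a generator. So is $y$: otherwise $\nu(y)=\nu(x)^2$, and $(1,1)\in x*x$ would be earlier than $y$.

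Let $\gamma^\ast$ be the earliest element of degree $m$. We claim that
\begin{equation}
\label{eq:homog}
\wt\nu(\gamma)=|\gamma|\qquad\text{if }|\gamma|<m\text{ or }\gamma=\gamma^\ast .
\end{equation}
This is clear for $o$ and for generators. Otherwise write $\nu(\gamma)=\nu(\alpha)\nu(\beta)$ as above. By induction, its weight is $|\alpha|+|\beta|$, which is at least $|\gamma|$. Suppose that it exceeds $|\gamma|$. Put $d=\min\{|\gamma|+1,m\}$, and choose $\beta'\le\beta$ with $|\alpha|+|\beta'|=d$. By Lemma~\ref{lem:top}(ii), $\alpha*\beta'$ contains some $\delta\in\D$ of degree $d$. Then
\[
\nu(\delta)\preceq\nu(\alpha)\nu(\beta')\preceq\nu(\gamma).
\]
If $|\gamma|<m$, this contradicts degree-compatibility. If $\gamma=\gamma^\ast$, then $\beta'\ne\beta$, so the second inequality is strict. This contradicts the choice of $\gamma^\ast$, and \eqref{eq:homog} is proved.

Next we construct $p_d\ge x$ of degree $d$, for $1\le d\le\min\{k,m-1\}$, such that at least $d$ generators other than $y$ are at most $p_d$. Take $p_1=x$, and let $p_{d+1}$ be the earlier of $p_d+\epsilon_1$ and $p_d+\epsilon_2$. By \eqref{eq:homog} and Lemma~\ref{lem:top}(ii), all factors of $\nu(p_{d+1})$ are at most $p_{d+1}$. None of them is $y$, since replacing $y$ by $x$ would give a smaller monomial $\mu$ with $p_{d+1}\in S(\mu)$. They are not all at most $p_d$, since then $S(\nu(p_{d+1}))$ would also contain the later of $p_d+\epsilon_1$ and $p_d+\epsilon_2$. This supplies one more generator, as required.

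Counting $y$, we get $\ell\ge k+1$ if $k<m$, and $\ell\ge m$ if $k=m$. Suppose that $\ell=k=m$. Then every generator other than $y$ is at most $p_{m-1}$. In $\nu(\gamma^\ast)$, replace every factor $y$ by $x$. We obtain a monomial $\mu\preceq\nu(\gamma^\ast)$ of weight $m$, all of whose factors are at most $p_{m-1}$. So $S(\mu)$ contains both $p_{m-1}+\epsilon_1$ and $p_{m-1}+\epsilon_2$. One of these is then earlier than $\gamma^\ast$, a contradiction.
\end{proof}

\section{$A_2$-Leonard pairs}
\label{sec:Leonard}

Let $m\le n/2$, so that $\D=\{\alpha\in\N^2\mid|\alpha|\le m\}$. We recall the notion from \cite{IT,CZ}, in the form given in \cite[Definition 7.1]{BKZZQ}.

\begin{dfe}
An \emph{$A_2$-Leonard pair} on a vector space $M$ is a pair $(H,\tilde H)$ of two-dimensional spaces of operators with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item Each of $H$ and $\tilde H$ consists of commuting diagonalizable operators. Their common eigenspaces, $M_\alpha$ and $\tilde M_\alpha$ respectively, are one-dimensional and indexed by $\alpha\in\D$.
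\item $\tilde HM_\alpha\subset\sum_{\partial(\alpha,\beta)\le1}M_\beta$ and $H\tilde M_\alpha\subset\sum_{\partial(\alpha,\beta)\le1}\tilde M_\beta$.
\item No subspace other than $0$ and $M$ is invariant under both $H$ and $\tilde H$.
\item There is a nondegenerate symmetric bilinear form for which the $M_\alpha$ are mutually orthogonal and the $\tilde M_\alpha$ are mutually orthogonal.
\end{enumerate}
\end{dfe}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
The principal module with respect to $V$ is $M=\cA$. Let $H$ be spanned by $A_{10}$ and $A_{01}$. Let $\tilde H$ be spanned by the dual adjacency matrices $A^\ast_{10}$ and $A^\ast_{01}$, which are nonzero multiples of the operators of multiplication by $\phi_{10}$ and $\phi_{01}$.

By \eqref{eq:adj} and Proposition~\ref{prop:spherical}, the common eigenspaces of $H$ are the lines spanned by the $\phi_\alpha$. The values of $\omega_\theta$ and $\omega_1$ determine $(w,b)$. So the common eigenspaces of $\tilde H$ are the lines spanned by the functions $A_{xy}(\cdot,V)$. This proves (i), and (iv) holds for the standard bilinear form.

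The first inclusion in (ii) follows from Proposition~\ref{prop:rec}. For the second, note that passing from $U$ to a hyperplane lowers $(\dim U\cap V,\ \dim U\cap V^\perp)$ by $(0,0)$, $(0,1)$ or $(1,1)$. Hence two members of $X_m$ with a common hyperplane have relations to $V$ whose indices are at distance at most $1$.

Finally, a nonzero subspace invariant under $H$ contains some $E_\alpha(\cdot,V)$. If it is also invariant under $\tilde H$, it is closed under multiplication by all elements of $\cA$. Since $E_\alpha(V,V)\ne0$, it then contains the characteristic function of $\{V\}$. By (i), $H$ and the identity generate the Bose-Mesner algebra, so the subspace is $\cA$. This proves (iii).
\end{proof}

\end{document}
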